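\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,bm}
\usepackage[margin=2.6cm]{geometry}
\usepackage[colorlinks,linkcolor=blue,citecolor=red]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\newcommand{\I}{\mathbb I}
\newcommand{\cW}{\mathcal W}
\newcommand{\cR}{\mathcal R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\sL}{\mathscr L}
\newcommand{\dif}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Lip}{\mathrm{Lip}}
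\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Sharp Wasserstein-1 rates in the index and the dimension]
{Sharp Wasserstein-1 Rates in the Index and the Dimension for Ergodic SDEs with Multiplicative Stable Noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract:}
Let $\mu_\alpha$ be the invariant measure of an SDE in $\R^d$ driven by multiplicative, rotationally invariant $\alpha$-stable noise, with Brownian noise at $\alpha=2$. We determine the worst-case order of $\cW_1(\mu_\alpha,\mu_\vartheta)$ jointly in $\alpha$, $\vartheta$ and $d$.
\begin{enumerate}
\item[(i)] Let the coefficients be Lipschitz, the drift dissipative at infinity, and the noise coefficient elliptic with bounded Hilbert--Schmidt oscillation. Then for all $1<\alpha<\vartheta\le2$,
\[
\cW_1(\mu_\alpha,\mu_\vartheta)\le C\sqrt d\,\frac{\vartheta-\alpha}{(\alpha-1)(\vartheta-1)}\,
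\log\Big(\e+d\wedge\frac1{2-\alpha}\Big),
\]
where $C$ does not depend on $\alpha$, $\vartheta$ or $d$. The laws at time $t$ obey the same bound, uniformly in $t$ and in the starting point.
\item[(ii)] The Ornstein--Uhlenbeck process satisfies the reverse inequality with an absolute constant, for all $\alpha$, $\vartheta$ and $d$.
\end{enumerate}
For $\vartheta=2$ the previous dimension factors were $d\log(1+d)$ and $d$. For $\vartheta<2$ the previous bound was restricted to compact subintervals of $(1,2)$ and had no explicit dependence on $d$. The oscillation condition is automatic in each fixed dimension, and an example shows that it cannot be dropped when $d$ varies.

\medskip\noindent
{\bf 2020 MSC:} 60B10, 60G52, 60H10.}

\section{Introduction}

For $\alpha\in(1,2]$ let $L^{(\alpha)}$ be the L\'evy process in $\R^d$ with
$\E\,\e^{i\langle z,L^{(\alpha)}_t\rangle}=\e^{-t|z|^\alpha/2}$. In particular, $L^{(2)}$ is a standard Brownian motion. We consider the family of equations
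\begin{equation}\label{sde}
\dif X_t=b(X_t)\,\dif t+\sigma(X_{t-})\,\dif L^{(\alpha)}_t,\qquad X_0=x,
\end{equation}
with $b:\R^d\to\R^d$ and $\sigma:\R^d\to\R^d\otimes\R^d$. We write $\sL^{\alpha,x}_t$ for the law of $X_t$, $P^\alpha_t$ for the semigroup and $\mu_\alpha$ for the invariant measure. Two questions about the effect of changing the index are addressed here:
\begin{itemize}
\item[(1)] How large can $\cW_1(\mu_\alpha,\mu_\vartheta)$ be, as a function of $\alpha$, $\vartheta$ and $d$ together?
\item[(2)] Does the optimal bound require smooth coefficients?
\end{itemize}

Earlier work falls into two groups. \textit{(i) Additive noise.} Deng, Schilling and Xu \cite{DSX} proved that $\cW_1(\mu_\alpha,\mu_2)\le C(\alpha_0-1)^{-1}(2-\alpha)\,d\log(1+d)$ for $\alpha\ge\alpha_0>1$ when the drift has three bounded derivatives. They showed that the rate $2-\alpha$ is optimal, and suggested that the factor $d\log(1+d)$ is optimal too. Total variation was treated in \cite{DLSX}. Liu, Ren and Wu \cite{LRW} recently obtained the rate $2-\alpha$ in weighted total variation for H\"older drifts, for $\alpha\ge\alpha_0>12/7$ and with a constant depending on $d$. \textit{(ii) Multiplicative noise.} The closest work is that of Jin and Zhang \cite[Theorem 1.2]{JZ}. For $b$ and $\sigma$ with three bounded derivatives, their bounds are
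\begin{equation}\label{JZ}
\cW_1(\mu_\alpha,\mu_2)\le C(\alpha_0)\,d\,(2-\alpha),\qquad
\cW_1(\mu_\alpha,\mu_\vartheta)\le C(\alpha_0,\vartheta_0,d)\,|\vartheta-\alpha|.
\end{equation}
The first holds for $\alpha\in[\alpha_0,2)$ under condition $(DC)$ below. The second holds for $\alpha,\vartheta\in[\alpha_0,\vartheta_0]\subset(1,2)$ under $(DC')$.

We keep these two dissipativity conditions and add a third condition, which only matters when $d$ varies. Put $a:=\sigma\sigma^*$, and let $c_2$ be the ellipticity constant in Assumption \ref{hyp}. The inequalities are required for all $x\ne y$, with positive constants $c_i$.
\begin{itemize}
\item[$(DC)$] For some $\sigma_0>0$ with $\sigma_0^2\le(2c_2)^{-1}$, the matrix $\tilde\sigma:=(a-\sigma_0^2\I)^{1/2}$ satisfies
\[
2\langle x-y,b(x)-b(y)\rangle+\|\tilde\sigma(x)-\tilde\sigma(y)\|_\HS^2
-\frac{|(\tilde\sigma(x)-\tilde\sigma(y))(x-y)|^2}{|x-y|^2}\le-c_0|x-y|^2+c_1.
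\]
\item[$(DC')$] $\langle x-y,b(x)-b(y)\rangle\le-c_0|x-y|^2+c_1$.
\item[$(B)$] $\|\sigma(x)-\sigma(y)\|_\HS\le c_4$.
\end{itemize}

\begin{assumption}\label{hyp}
There are $c_2\ge1$ and $c_3>0$ such that for all $x,y\in\R^d$:
\begin{itemize}
\item[$(A1)$] (Ellipticity) $c_2^{-1}\I\le a(x)\le c_2\I$;
\item[$(A2)$] (Lipschitz continuity) $|b(x)-b(y)|+\|\sigma(x)-\sigma(y)\|_\HS\le c_3|x-y|$.
\end{itemize}
\end{assumption}

Let $\bm\theta$ consist of those constants among $c_0,\dots,c_4,\sigma_0$ that occur in the hypotheses in force. For $1<\alpha<\vartheta\le2$ set
\[
\Lambda_d(\alpha):=\log\Big(\e+d\wedge\frac1{2-\alpha}\Big),\qquad
\cR_d(\alpha,\vartheta):=\sqrt d\,\frac{\vartheta-\alpha}{(\alpha-1)(\vartheta-1)}\,\Lambda_d(\alpha).
\]
Our main result is proved in Section \ref{sec:main}.

\begin{theorem}\label{main}
Let Assumption \ref{hyp} hold. In each of the following cases there is a constant $C$ depending only on $\bm\theta$.
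\begin{enumerate}
\item If $(DC)$ holds, then for all $\alpha\in(1,2)$, $t>0$ and $x\in\R^d$,
\[
\cW_1(\sL_t^{\alpha,x},\sL_t^{2,x})\le C\,\cR_d(\alpha,2),\qquad \cW_1(\mu_\alpha,\mu_2)\le C\,\cR_d(\alpha,2).
\]
\item If $(DC')$ and $(B)$ hold, then for all $1<\alpha<\vartheta\le2$, $t>0$ and $x\in\R^d$,
\[
\cW_1(\sL_t^{\alpha,x},\sL_t^{\vartheta,x})\le C\,\cR_d(\alpha,\vartheta),\qquad \cW_1(\mu_\alpha,\mu_\vartheta)\le C\,\cR_d(\alpha,\vartheta).
\]
\end{enumerate}
\end{theorem}

The rate cannot be improved in any regime, and $(B)$ cannot be omitted from part (2).

\begin{theorem}\label{lower}
There are absolute constants $c,C>0$ with the following properties.
\begin{enumerate}
\item If $b(x)=-x$ and $\sigma=\I$, then $\cW_1(\mu_\alpha,\mu_\vartheta)\ge c\,\cR_d(\alpha,\vartheta)$ for all $d\ge1$ and $1<\alpha<\vartheta\le2$.
\item For every $d$ there are smooth coefficients satisfying Assumption \ref{hyp} and $(DC')$, with constants independent of $d$, such that $\cW_1(\mu_\alpha,\mu_2)\ge\sqrt d$ whenever $C/d\le2-\alpha\le c$.
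\end{enumerate}
\end{theorem}

\begin{remark}
(i) Condition $(A1)$ implies $(B)$ with $c_4=2\sqrt{c_2d}$. So in a fixed dimension, $(DC')$ and Lipschitz coefficients suffice for
$\cW_1(\mu_\alpha,\mu_\vartheta)\le C(\bm\theta,d)\,|(\alpha-1)^{-1}-(\vartheta-1)^{-1}|$ on the whole of $(1,2]$.

(ii) The optimal dimension factor in the first bound of \eqref{JZ}, and in \cite{DSX}, is $\sqrt d\log(1+d)$. In particular the factor $d\log(1+d)$ is not optimal. Under $(B)$, the optimal factor in the second bound of \eqref{JZ} is $\sqrt d$.

(iii) In \cite{JZ} the derivatives of $\sigma$ are written in the operator norm. This makes no difference for fixed $d$, or for additive noise. When $d$ varies we use the Hilbert--Schmidt norm, because that is the norm which It\^o's isometry produces in the moment bounds for the derivative flow, used both here and in \cite{JZ}. The comparison of dimension factors with \cite{JZ} is meant with this convention.

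(iv) As in \cite{DSX,JZ}, we compare generators by Duhamel's formula and then use a contraction estimate. Three further steps give the sharp rate. We bound Hessians of the semigroup in the Hilbert--Schmidt norm, free of the dimension; for the Gaussian Stein equation such bounds are known, see \cite{CM}. We show that the Hessian is almost a martingale along the process, which replaces bounds on third derivatives. Finally, we rewrite the contribution of the very small jumps as a stochastic integral, whose cancellations allow $\log d$ to be replaced by $\log(1/(2-\alpha))$.
\end{remark}

Section \ref{sec:main} states the gradient estimates (Lemma \ref{grad}) and the contraction estimate (Lemma \ref{contr}), compares the small jumps (Proposition \ref{small}), and proves Theorem \ref{main}. Section \ref{sec:grad} proves Lemma \ref{grad}, Section \ref{sec:lower} proves Theorem \ref{lower}, and Appendix \ref{app} proves Lemma \ref{contr}. We use the following conventions.

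\textit{Matrices.} We write $\langle A,B\rangle=\tr(AB^*)$, and $\|\cdot\|_\op$, $\|\cdot\|_\HS$, $\|\cdot\|_\tr$ for the operator, Hilbert--Schmidt and trace norms. For $d\times d$ matrices,
\[
|\langle A,B\rangle|\le\|A\|_\op\|B\|_\tr,\qquad \|A\|_\tr\le\sqrt d\,\|A\|_\HS,\qquad \|AB\|_\tr\le\|A\|_\HS\|B\|_\HS .
\]

\textit{Functions.} For a vector- or matrix-valued function $F$, $\|F\|_\infty$ is the supremum of its Euclidean or Hilbert--Schmidt norm. Markov operators act on $F$ entrywise. The derivative in the direction $\xi$ is $\nabla_\xi$, and $\Lip(f)$ is the Lipschitz constant of $f$. For laws with finite first moments, $\cW_1(\mu,\mu')$ is the supremum of $|\mu(h)-\mu'(h)|$ over bounded $h$ with $\Lip(h)\le1$.

\textit{Constants.} The constants $c$, $C$ and those implicit in $\lesssim$, $\gtrsim$, $\asymp$ depend only on $\bm\theta$. They never depend on $d$ or on the indices. The letter $G$ denotes a standard Gaussian vector in $\R^d$.

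\section{Proof of Main Theorem \ref{main}}\label{sec:main}

\subsection{Preliminaries}

For $\alpha<2$ put $\eps=\eps(\alpha):=1-\alpha/2$. The process $L^{(\alpha)}$ is a Brownian motion run with an independent subordinator $S$ (see \cite[Theorem 30.1]{Sato}), whose L\'evy measure is $\nu_\alpha(\dif r)=n_\alpha(r)\dif r$ with
\[
n_\alpha(r)=\frac\alpha2\,\eps\kappa_\alpha\,r^{\eps-2},\qquad \kappa_\alpha:=\frac{2^{-\eps}}{\Gamma(1+\eps)}.
\]
The function $\alpha\mapsto\kappa_\alpha$ is smooth and positive on $[1,2]$, and $\kappa_2=1$. We set $\nu_2=0$. Note that for $\alpha\in(1,2)$,
\begin{equation}\label{mom}
\int_0^\delta r\,\nu_\alpha(\dif r)=\frac\alpha2\kappa_\alpha\delta^\eps,\qquad
\int_1^\infty r^{1/4}\nu_\alpha(\dif r)\lesssim1,\qquad
\int_1^\infty r^{1/2}\nu_\alpha(\dif r)\lesssim\frac1{\alpha-1}.
\end{equation}
A jump of $S$ of size $r$ acts on the solution through the operator
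\[
J_rf(x):=\E f\big(x+\sqrt r\,\sigma(x)G\big),\qquad\text{for which}\quad \partial_rJ_rf=\tfrac12\langle a,J_r\nabla^2f\rangle .
\]
Let $T^\alpha_t$ be the semigroup obtained by deleting the jumps of $S$ larger than $1$, and let $T^2_t:=P^2_t$. For $\alpha<2$ its generator is
\begin{equation}\label{gen}
\hat\cA^\alpha f=\langle b,\nabla f\rangle+\int_0^1(J_rf-f)\,\nu_\alpha(\dif r)
=\langle b,\nabla f\rangle+\frac12\int_0^1\langle a,J_r\nabla^2f\rangle N_\alpha(r)\,\dif r,
\end{equation}
where $N_\alpha(r):=\nu_\alpha((r,1])=\eps\kappa_\alpha(r^{\eps-1}-1)$. By \eqref{mom}, the truncated noise is a martingale with covariance at most $Ct\I$. Hence $(A2)$, It\^o's isometry and Gronwall's inequality give
\begin{equation}\label{lip}
\Lip(T^\alpha_tf)\le\e^{Ct}\Lip(f),\qquad \Lip(J_rf)\le(1+c_3\sqrt r)\Lip(f).
\end{equation}

We say that we are in the \emph{smooth setting} if Assumption \ref{hyp} holds, $b$ and $\sigma$ have bounded derivatives of every order $\ge1$, and $h\in C_b^\infty(\R^d)$ satisfies $\Lip(h)\le1$. The truncated noise has moments of all orders. So in this setting the solution is smooth in $x$, the function $u_s:=T^\alpha_sh$ has spatial derivatives of all orders that are bounded on $[0,1]\times\R^d$, and $\partial_su_s=\hat\cA^\alpha u_s$; see \cite[Chapters 3 and 4]{Kunita}. These facts are used only qualitatively. We write $H_s:=\nabla^2u_s$.

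\begin{lemma}[Gradient estimates]\label{grad}
In the smooth setting, let $\alpha\in[3/2,2)$ and $s,v\in(0,1]$. Then:
\begin{enumerate}
\item[(i)] $\|\nabla T^\alpha_vF\|_\infty\lesssim v^{-2/3}\|F\|_\infty$ for all $F\in C_b^1(\R^d,\R^k)$, uniformly in $k$;
\item[(ii)] $\|H_s\|_\infty\lesssim s^{-2/3}$;
\item[(iii)] $\sup_x\|H_{s+v}(x)-T^\alpha_vH_s(x)\|_\tr\lesssim\sqrt d\,v^{1/3}s^{-2/3}$ if $s+v\le1$.
\end{enumerate}
\end{lemma}

\begin{lemma}[Exponential contraction]\label{contr}
Let Assumption \ref{hyp} hold. Suppose either that $\vartheta=2$ and $(DC)$ holds, or that $\vartheta\in(1,2]$ and $(DC')$ and $(B)$ hold. Then there is $\lambda=\lambda(\bm\theta)>0$ such that, with $z=|x-y|$,
\[
\cW_1(\sL_t^{\vartheta,x},\sL_t^{\vartheta,y})\lesssim\e^{-\lambda t}\Big(z+\frac{z\wedge\sqrt z}{\vartheta-1}\Big),\qquad t>0,\ x,y\in\R^d .
\]
\end{lemma}

Condition $(DC)$ implies $(DC')$, and $(B)$ always holds with a constant depending on $d$. So under either hypothesis of Theorem \ref{main}, Lemma \ref{contr} shows that for every $\alpha\in(1,2]$ the semigroup $P^\alpha_t$ is a strict $\cW_1$-contraction for large $t$. It follows that $\mu_\alpha$ exists, is unique, has a finite first moment, and is the $\cW_1$-limit of $\sL_t^{\alpha,x}$ as $t\to\infty$.

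The next proposition is the main step. It uses no dissipativity.

\begin{proposition}\label{small}
Let Assumption \ref{hyp} hold and let $1<\alpha<\vartheta\le2$. For all $t\in(0,1]$ and all bounded Lipschitz $h$,
\[
\|T^\alpha_th-T^\vartheta_th\|_\infty\lesssim D\,\Lip(h),\qquad\text{where}\quad D:=\sqrt d\,(\vartheta-\alpha)\Lambda_d(\alpha).
\]
\end{proposition}

\begin{proof}
Mollifying $b$, $\sigma$ and $h$ on a small scale preserves $(A2)$, and preserves $(A1)$ with $2c_2$ in place of $c_2$. The corresponding solutions converge in $L^2$. We may therefore work in the smooth setting. By the triangle inequality it suffices to treat the cases $\vartheta\le3/2$ and $\alpha\ge3/2$.

For $\alpha\in(1,2)$ put $m:=\partial_\alpha N_\alpha$ and $n:=n_\alpha$. On $(0,1]$ we have
\[
|m(r)|\lesssim r^{\eps-1}\big(1+\eps\log(1/r)\big),\qquad n(r)\asymp\eps r^{\eps-2},\qquad \int_0^\delta N_\alpha(r)\,\dif r=\kappa_\alpha(\delta^\eps-\eps\delta).
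\]
The function $r^\eps(1+\eps\log(1/r))^2$ is bounded by an absolute constant. Thus, for $r,\delta\in(0,1]$,
\begin{equation}\label{m}
|m(r)|\lesssim\frac1r,\quad \int_0^1|m|\lesssim\frac1\eps,\quad
\Big|\int_0^\delta m\Big|\lesssim\log\frac\e\delta,\quad
\int_0^\delta\frac{m^2}{n}\lesssim\frac\delta\eps,\quad
\int_0^1\frac{m(r)^2}{r\,n(r)}\,\dif r\lesssim\frac1{\eps^2}.
\end{equation}

\textbf{Step 1: The case $\vartheta\le3/2$.}
Let $\rho_\alpha:[0,\infty)\to(0,1]$ be the inverse of $N_\alpha$. It maps Lebesgue measure to $\nu_\alpha|_{(0,1]}$, and $\partial_\alpha\rho_\alpha=(m/n)\circ\rho_\alpha$. For $\alpha\le3/2$, the last bound in \eqref{m} gives
\[
\int_0^\infty\big(\partial_\alpha\sqrt{\rho_\alpha(p)}\big)^2\dif p=\int_0^1\frac{m(r)^2}{4r\,n(r)}\,\dif r\lesssim1 .
\]
Hence $\int_0^\infty(\sqrt{\rho_\alpha}-\sqrt{\rho_\vartheta})^2\dif p\lesssim(\vartheta-\alpha)^2$. Take a Poisson process of points $(s,p,g)$ with intensity $\dif s\,\dif p\,\mathbb P(G\in\dif g)$. Drive the truncated equation of index $\beta\in\{\alpha,\vartheta\}$ by the compensated sum of the jumps $\sqrt{\rho_\beta(p)}\,g$, and call its solution $X^\beta$. Since $\|\sigma\|_\HS^2\le c_2d$, It\^o's isometry yields
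\[
\E|X^\alpha_t-X^\vartheta_t|^2\lesssim\int_0^t\E|X^\alpha_s-X^\vartheta_s|^2\dif s+d(\vartheta-\alpha)^2 .
\]
Gronwall's inequality proves the claim in this case.

\textbf{Step 2: The derivative in the index.}
From now on $\alpha\in[3/2,2)$. We write $T=T^\alpha$, and $X$ for the truncated process started at $x$. For $\beta<2$, Duhamel's formula and \eqref{gen} give
\[
T^\beta_th-T_th=\frac12\int_0^tT^\beta_{t-s}\Big[\int_0^1\langle a,J_rH_s\rangle\big(N_\beta(r)-N_\alpha(r)\big)\dif r\Big]\dif s .
\]
As $\beta\to\alpha$, we have $(N_\beta-N_\alpha)/(\beta-\alpha)\to m$ in $L^1(0,1)$. The formula first shows that the transition laws are weakly continuous in the index. It then shows that
\begin{equation}\label{der}
\partial_\alpha T^\alpha_th(x)=\frac12\int_0^t\!\!\int_0^1m(r)\Phi(s,r)\,\dif r\,\dif s,\qquad
\Phi(s,r):=\E\big\langle a(X_{t-s}),J_rH_s(X_{t-s})\big\rangle .
\end{equation}
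As $\beta\uparrow2$, the measure $N_\beta(r)\dif r$ converges weakly to the unit mass at $0$. So Duhamel's formula, written with $T^2_sh$ in place of $u_s$, gives $T^\beta_th\to T^2_th$. By Lemma \ref{grad}(ii),
\begin{equation}\label{Phi}
|\Phi(s,r)|\lesssim\sqrt d\,s^{-2/3}.
\end{equation}
We now bound \eqref{der} in two ways.

\textbf{Step 3: The bound $\sqrt d\log(\e+d)$.}
Fix $s$ and put $\delta:=s^2/d$. For $0<r\le\delta$ let $v:=\sqrt{rd}/2\le s/2$. By Lemma \ref{grad}(iii), $H_s$ differs from $T_vH_{s-v}$ by at most $C\sqrt d\,v^{1/3}s^{-2/3}$ in trace norm. By Lemma \ref{grad}(i) and (ii), $T_vH_{s-v}$ is Lipschitz for the Hilbert--Schmidt norm, with constant $Cv^{-2/3}s^{-2/3}$. Now $\|a\|_\op\lesssim1$, $\|a\|_\HS\lesssim\sqrt d$ and $\E|\sqrt r\,\sigma G|\lesssim\sqrt{rd}$. Hence
\[
|\Phi(s,r)-\Phi(s,0)|\lesssim\sqrt d\,s^{-2/3}\big(v^{1/3}+v^{-2/3}\sqrt{rd}\big)\lesssim\sqrt d\,s^{-2/3}(rd)^{1/6}.
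\]
Together with \eqref{m} and \eqref{Phi}, this gives
\begin{align*}
\Big|\int_0^1m(r)\Phi(s,r)\,\dif r\Big|
&\lesssim\sqrt d\,s^{-2/3}\Big(\int_\delta^1\frac{\dif r}r+\Big|\int_0^\delta m\Big|+\int_0^\delta(rd)^{1/6}\frac{\dif r}r\Big)\\
&\lesssim\sqrt d\,s^{-2/3}\log(\e d/s^2).
\end{align*}
Integrating in $s$, we get $|\partial_\alpha T^\alpha_th(x)|\lesssim\sqrt d\log(\e+d)$.

\textbf{Step 4: The bound $\sqrt d\log(\e/\eps)$.}
Now take $\tau:=\eps^3$ and $\delta:=\eps^4$. By \eqref{m} and \eqref{Phi}, the region $r>\delta$ contributes at most $C\sqrt d\log(1/\delta)$ to \eqref{der}. The region $s\le\tau$ contributes at most $C\sqrt d\,\tau^{1/3}/\eps=C\sqrt d$.

It remains to treat $r\le\delta$ and $s\in(j\tau,(j+1)\tau\wedge t]$, for integers $j\ge1$ with $j\tau<t$. Fix such a $j$. Put $F:=H_{j\tau}$, $t_1:=t-j\tau$ and $t_0:=(t_1-\tau)^+$. On this block we replace $H_s$ by $T_{s-j\tau}F$. By Lemma \ref{grad}(iii) and \eqref{m}, the resulting error is at most
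\begin{equation}\label{blockerr}
C\tau\,\eps^{-1}\sqrt d\,\tau^{1/3}(j\tau)^{-2/3}=C\sqrt d\,\tau(j\tau)^{-2/3}.
\end{equation}
With $v=t-s$, what is left is
\[
I_j:=\int_{t_0}^{t_1}\!\!\int_0^\delta m(r)\,\E\big\langle a(X_v),J_rT_{t_1-v}F(X_v)\big\rangle\,\dif r\,\dif v .
\]
Let $q:=(m/n)\mathbf 1_{(0,\delta]}$, and define the random matrix
\[
M:=\sum_{t_0<v\le t_1}q(\Delta S_v)\,a(X_{v-}).
\]
The sum converges absolutely in $L^1$, because $\int|q|\,\dif\nu_\alpha\le\int_0^1|m|<\infty$. We claim that
\begin{equation}\label{mecke}
I_j=\E\langle M,F(X_{t_1})\rangle .
\end{equation}
Indeed, by the strong Markov property at a jump time $v$, we may replace $F(X_{t_1})$ by $T_{t_1-v}F(X_v)$ in the corresponding term on the right. Here $X_v=X_{v-}+\sqrt{\Delta S_v}\,\sigma(X_{v-})G_v$ with an independent standard Gaussian mark $G_v$. The compensation formula and $qn=m\mathbf 1_{(0,\delta]}$ then give \eqref{mecke}.

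The compensator of $M$ is $(\int_0^\delta m)\int_{t_0}^{t_1}a(X_v)\,\dif v$. Applying It\^o's isometry to the compensated sum and using \eqref{m}, we find
\[
\E\|M\|_\HS\lesssim\sqrt d\,\Big(\tau\Big|\int_0^\delta m\Big|+\Big(\tau\int_0^\delta\frac{m^2}n\Big)^{1/2}\Big)
\lesssim\sqrt d\,\Big(\tau\log\frac\e\delta+\sqrt{\frac{\tau\delta}\eps}\Big)\lesssim\sqrt d\,\tau\log\frac\e\eps .
\]
By \eqref{mecke} and Lemma \ref{grad}(ii), $|I_j|\lesssim\sqrt d\,\tau(j\tau)^{-2/3}\log(\e/\eps)$. We add \eqref{blockerr} and sum over $j$, using $\sum_{1\le j\le1/\tau}\tau(j\tau)^{-2/3}\le3$. This gives $|\partial_\alpha T^\alpha_th(x)|\lesssim\sqrt d\log(\e/\eps)$.

\textbf{Step 5: Conclusion.}
By Steps 3 and 4, $|\partial_\beta T^\beta_th|\lesssim\sqrt d\,\Lambda_d(\beta)$ for $\beta\in[3/2,2)$. The function $\Lambda_d$ is nondecreasing, so its mean over $[\alpha,\vartheta]$ is at most its mean over $[\alpha,2]$. The latter is at most $\log(\e+d)$, and also at most $1+\log(\e+(2-\alpha)^{-1})$. It is therefore at most $2\Lambda_d(\alpha)$. Integrating over $\beta\in[\alpha,\vartheta)$, and using continuity at $\beta=2$, completes the proof.
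\end{proof}

\subsection{Proof of Theorem \ref{main}}

We prove both parts together, with $\vartheta=2$ in part (1). Lemma \ref{contr} is used only for the index $\vartheta$. Put $\tau:=\vartheta-1$. Let $\bar P_t$ be the semigroup whose subordinator has L\'evy measure $\nu_\alpha$ on $(0,1]$ and $\nu_\vartheta$ on $(1,\infty)$.

\textbf{Step 1: Small jumps.} We claim that for bounded Lipschitz $f$,
\begin{equation}\label{s1}
\|\bar P_sf-P^\vartheta_sf\|_\infty\lesssim D\,\Lip(f),\qquad s\le\tau .
\end{equation}
Condition on the jumps of the subordinator in $[0,s]$ that exceed $1$, say of sizes $r_1,\dots,r_l$. They have the same law for both semigroups. The two operators then become products
\[
T_{s_0}J_{r_1}T_{s_1}\cdots J_{r_l}T_{s_l},\qquad s_0+\dots+s_l=s,
\]
with $T=T^\alpha$ and $T=T^\vartheta$ respectively. Exchange the $l+1$ factors $T_{s_i}$ one at a time. By Proposition \ref{small} and \eqref{lip}, the total error is at most
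$CD\,\Lip(f)\,(l+1)\prod_{i=1}^l(1+c_3\sqrt{r_i})$.
The expectation of $(l+1)\prod_i(1+c_3\sqrt{r_i})$ is at most $(1+p)\e^p$, where
$p:=\tau\int_1^\infty(1+c_3\sqrt r)\,\nu_\vartheta(\dif r)$. By \eqref{mom}, $p\lesssim1$. This proves \eqref{s1}.

\textbf{Step 2: Large jumps.} For $r\ge1$ and $\beta\in[1,2]$ we have $|\partial_\beta n_\beta(r)|\lesssim(1+\log r)r^{-1-\beta/2}$. Therefore
\begin{equation}\label{tails}
\int_1^\infty r^{1/2}|\nu_\alpha-\nu_\vartheta|(\dif r)\lesssim\int_\alpha^\vartheta\frac{\dif\beta}{(\beta-1)^2}=\frac{\vartheta-\alpha}{(\alpha-1)\tau},\qquad
\int_1^\infty r^{1/4}|\nu_\alpha-\nu_\vartheta|(\dif r)\lesssim\vartheta-\alpha .
\end{equation}
Both $P^\alpha$ and $\bar P$ are obtained from $T^\alpha$ by adding jumps at a finite rate, so
\begin{equation}\label{pert}
P^\alpha_sf-\bar P_sf=\int_0^sP^\alpha_{s-v}\Big[\int_1^\infty(J_r\bar P_vf-\bar P_vf)\,(\nu_\alpha-\nu_\vartheta)(\dif r)\Big]\dif v .
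\end{equation}
Let $h$ be bounded with $\Lip(h)\le1$, and take $f=P^\vartheta_{j\tau}h$ with $j\ge0$. Lemma \ref{contr} gives $\Lip(f)\lesssim\e^{-\lambda j\tau}/\tau$. For $v\le\tau$ we replace $\bar P_vf$ by $P^\vartheta_{v+j\tau}h$ using \eqref{s1}, and apply Lemma \ref{contr} again. This gives
\[
\|J_r\bar P_vf-\bar P_vf\|_\infty\lesssim\e^{-\lambda j\tau}\Big(\sqrt{rd}+\frac{(rd)^{1/4}}\tau+\frac D\tau\Big).
\]
Insert this into \eqref{pert}, use \eqref{tails}, and add \eqref{s1}. Since $\alpha-1\le\tau\le1$, we obtain for $s\le\tau$
\begin{equation}\label{block}
\|(P^\alpha_s-P^\vartheta_s)P^\vartheta_{j\tau}h\|_\infty
\lesssim\e^{-\lambda j\tau}\Big(\frac D\tau+\frac{\sqrt d\,(\vartheta-\alpha)}{\alpha-1}+(\vartheta-\alpha)(d^{1/4}+D)\Big)
\lesssim\frac{\e^{-\lambda j\tau}D}{\alpha-1}.
\end{equation}

\textbf{Step 3: Summation.} With $t_j:=j\tau\wedge t$,
\[
P^\alpha_th-P^\vartheta_th=\sum_{j\ge0:\ j\tau<t}P^\alpha_{t-t_{j+1}}\big(P^\alpha_{t_{j+1}-t_j}-P^\vartheta_{t_{j+1}-t_j}\big)P^\vartheta_{j\tau}h .
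\]
By \eqref{block} and $\sum_{j\ge0}\e^{-\lambda j\tau}\lesssim1/\tau$,
\[
\|P^\alpha_th-P^\vartheta_th\|_\infty\lesssim\frac D{(\alpha-1)\tau}=\cR_d(\alpha,\vartheta).
\]
The supremum over $h$ gives the bound at time $t$. Letting $t\to\infty$ gives the bound for the invariant measures. \qed

\section{Gradient Estimates: The Proof of Lemma \ref{grad}}\label{sec:grad}

In this section $T=T^\alpha$ with $\alpha\in[3/2,2)$, $X$ is the truncated process, and $\xi$ is a unit vector.

\subsection{Proof of Lemma \ref{grad}(i)}

For scalar functions, an $L^2$ gradient estimate of this type is due to Wang, Xu and Zhang \cite[Theorem 1.1]{WXZ}. We need a constant independent of $d$ and $\alpha$. We therefore combine their finite-jump approximation with a direct proof of a reverse Poincar\'e inequality.

Let $t\le1$. Fix a path $\ell$ of the subordinator having finitely many jumps in $(0,t]$, at times $t_1<\dots<t_l$ and of sizes $r_i\le1$. Let $X^\ell$ solve the equation with this path. Between jumps, $|\nabla_\xi X^\ell|$ grows at rate at most $c_3$. At a jump of size $r$, its conditional second moment is multiplied by at most $1+c_3^2r$. Hence
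\begin{equation}\label{jac}
\E|\nabla_\xi X^\ell_s|^2\le\exp(2c_3s+c_3^2\ell_s),
\end{equation}
and the same holds for left limits. For $f\in C_b^1(\R^d)$ put
\[
f_i(y):=\E[f(X^\ell_t)\mid X^\ell_{t_i}=y],\qquad g_i:=J_{r_i}f_i,\qquad V_i:=J_{r_i}(f_i^2)-g_i^2 .
\]
By orthogonality of martingale increments,
\begin{equation}\label{var}
\sum_{i=1}^l\E V_i(X^\ell_{t_i-})=\operatorname{Var}f(X^\ell_t)\le\E f(X^\ell_t)^2 .
\end{equation}
With $B:=\sigma^{-1}(y)\nabla_\xi\sigma(y)$, Gaussian integration by parts gives
\[
\nabla_\xi g_i(y)=\E\Big[f_i\big(y+\sqrt{r_i}\,\sigma(y)G\big)\Big(r_i^{-1/2}\langle\sigma^{-1}(y)\xi,G\rangle+\langle BG,G\rangle-\tr B\Big)\Big].
\]
The weight in the large parentheses is centred, and its variance is at most $c_2/r_i+2\|B\|_\HS^2\lesssim1/r_i$. So $r_i|\nabla g_i|^2\lesssim V_i$. Since $\E f(X_t^\ell)=\E g_i(X^\ell_{t_i-})$, the chain rule, \eqref{jac} and the Cauchy--Schwarz inequality yield
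\[
r_i\,\e^{-c_3^2\ell_{t_i-}}\,|\nabla\E f(X^\ell_t)|^2\lesssim\E V_i(X^\ell_{t_i-}).
\]
We have $\sum_ir_i\e^{-c_3^2\ell_{t_i-}}\ge\int_0^{\ell_t}\e^{-c_3^2y}\dif y\gtrsim\ell_t\wedge1$. Summing over $i$ and using \eqref{var}, we get
\[
(\ell_t\wedge1)\,|\nabla\E f(X^\ell_t)|^2\lesssim\E f(X^\ell_t)^2 .
\]
Apply this to each component of $F$ and add. Combining the result with the bound that follows directly from \eqref{jac}, we obtain
\begin{equation}\label{cond}
\|\nabla\E F(X^\ell_t)\|_\HS\lesssim\min\big\{(\ell_t\wedge1)^{-1/2}\|F\|_\infty,\ \sqrt d\,\e^{C\ell_t}\|\nabla F\|_\infty\big\}.
\end{equation}

Let $\hat S^\eta$ be the sum of the jumps of $S$ with sizes in $(\eta,1]$, and let $\hat S:=\hat S^0$. Average \eqref{cond} over $\ell=\hat S^\eta$ and let $\eta\downarrow0$. The solutions converge in $L^2$, so the averaged functions converge boundedly and pointwise to $T_tF$. A uniform bound on the Hilbert--Schmidt norm of the gradient survives such limits, by convexity of that norm. Also $\hat S^\eta_t\uparrow\hat S_t$ and $\E\e^{C\hat S_t}<\infty$. Dominated convergence therefore gives
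\[
\|\nabla T_tF\|_\infty\lesssim\big(1+\E\hat S_t^{-1/2}\big)\|F\|_\infty .
\]
For $p\ge1$, the Laplace exponent of $\hat S$ at $p$ is at least $\frac p2\int_0^{1/p}r\,\nu_\alpha(\dif r)\gtrsim p^{\alpha/2}\ge p^{3/4}$, by \eqref{mom}. Hence
\[
\E\hat S_t^{-1/2}=\frac1{\sqrt\pi}\int_0^\infty p^{-1/2}\,\E\e^{-p\hat S_t}\,\dif p\lesssim1+\int_1^\infty p^{-1/2}\e^{-ctp^{3/4}}\dif p\lesssim t^{-2/3}.
\]
This proves (i). \qed

\subsection{Proof of Lemma \ref{grad}(ii) and (iii)}

Gaussian integration by parts gives
\[
\nabla_\xi J_ru_s=J_r\nabla_\xi u_s+r\big\langle(\nabla_\xi\sigma)\sigma^*,J_rH_s\big\rangle .
\]
Differentiating the Kolmogorov equation, we see that $w_s:=\nabla u_s$ solves $\partial_sw_s=\hat\cA^\alpha w_s+\cE_s$, where
\[
\langle\cE_s,\xi\rangle:=\langle\nabla_\xi b,w_s\rangle+\int_0^1r\big\langle(\nabla_\xi\sigma)\sigma^*,J_rH_s\big\rangle\,\nu_\alpha(\dif r).
\]
By Assumption \ref{hyp}, \eqref{mom} and \eqref{lip}, $\|\cE_s\|_\infty\lesssim1+\|H_s\|_\infty$. Variation of constants, followed by one more differentiation, gives for $s\ge0$
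\begin{equation}\label{voc}
H_{s+v}=\nabla T_vw_s+\int_0^v\nabla T_{v-p}\,\cE_{s+p}\,\dif p .
\end{equation}
Take $s=0$ and apply (i). The bounded function $y(v):=\|H_v\|_\infty$ then satisfies
\[
y(v)\lesssim v^{-2/3}+\int_0^v(v-p)^{-2/3}y(p)\,\dif p,\qquad v\in(0,1].
\]
Substituting this inequality into itself twice makes the kernel bounded, and leaves a free term $\lesssim v^{-2/3}$. Gronwall's inequality then proves (ii).

For (iii), the chain rule gives $\nabla T_vw_s=\E[H_s(X_v)\nabla X_v]$. By It\^o's isometry and $(A2)$, $\E|\nabla_\xi X_v-\xi|^2\lesssim v$. Summing over an orthonormal basis gives $\E\|\nabla X_v-\I\|_\HS^2\lesssim vd$. Hence, by (ii),
\[
\|\nabla T_vw_s-T_vH_s\|_\tr\le\|H_s\|_\infty\,\E\|\nabla X_v-\I\|_\HS\lesssim s^{-2/3}\sqrt{vd}.
\]
By (i) and (ii), the integral in \eqref{voc} has Hilbert--Schmidt norm $\lesssim v^{1/3}s^{-2/3}$. Its trace norm is therefore $\lesssim\sqrt d\,v^{1/3}s^{-2/3}$. This proves (iii). \qed

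\section{Optimality: The Proof of Theorem \ref{lower}}\label{sec:lower}

In this section all constants are absolute.

\subsection{Proof of Theorem \ref{lower}(1)}

The measure $\mu_\alpha$ has characteristic function $\exp(-|z|^\alpha/(2\alpha))$. It is thus the law of $\sqrt U\,G$, where $U>0$ is independent of $G$ and $\E\e^{-pU}=\exp(-(2p)^{\alpha/2}/(2\alpha))$. Let $\zeta=1+i\omega$ with $0\le\omega\le\sqrt d$, and let $y=1/\alpha$. The moment formula for positive stable laws (see \cite[\S25]{Sato}), continued analytically, gives
\[
\mu_\alpha(|\cdot|^\zeta)=\E|G|^\zeta\,M(y),\qquad M(y):=2^{\zeta/2}\Big(\frac y2\Big)^{\zeta y}\frac{\Gamma(1-\zeta y)}{\Gamma(1-\zeta/2)}.
\]
With $\Psi=\Gamma'/\Gamma$, we have
\begin{equation}\label{logM}
M(1/2)=2^{-\zeta/2},\qquad \frac{M'(y)}{M(y)}=\zeta\Big[1+\log\frac y2-\Psi(1-\zeta y)\Big].
\end{equation}
Next, $\E|G|^\zeta=2^{\zeta/2}\Gamma(\frac{d+\zeta}2)/\Gamma(\frac d2)$. For $p\ge1$ and real $v$,
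\[
\frac{|\Gamma(p+iv)|^2}{\Gamma(p)^2}=\prod_{j\ge0}\Big(1+\frac{v^2}{(p+j)^2}\Big)^{-1}\ge\e^{-2v^2/p}.
\]
Taking $p=(d+1)/2$ and $v=\omega/2$ shows that $\big|\E|G|^\zeta\big|\gtrsim\E|G|\gtrsim\sqrt d$. The complex-valued function $|x|^\zeta$ is $|\zeta|$-Lipschitz. Consequently
\begin{equation}\label{test}
\cW_1(\mu_\alpha,\mu_\vartheta)\gtrsim\sqrt d\;\frac{|M(1/\alpha)-M(1/\vartheta)|}{|\zeta|}.
\end{equation}

First take $\omega=0$. The bracket in \eqref{logM} is increasing on $[1/2,1)$. At $y=1/2$ it equals $1$ plus Euler's constant, and as $y\uparrow1$ it is asymptotic to $(1-y)^{-1}$. Also $M(y)\asymp(1-y)^{-1}$. Hence $M'(y)\gtrsim(1-y)^{-2}$, and \eqref{test} gives
\[
\cW_1(\mu_\alpha,\mu_\vartheta)\gtrsim\sqrt d\,\frac{\vartheta-\alpha}{(\alpha-1)(\vartheta-1)}.
\]
This proves the claim if $K:=d\wedge(2-\alpha)^{-1}$ is at most a given absolute constant $K_0\ge2$.

Now let $K>K_0$, so that $\alpha\ge3/2$, and take $\omega=\sqrt K$. We have $\Psi(w)=\log|w|+O(1)$ uniformly for $\operatorname{Re}w\ge1/3$. Thus on $[1/2,1/\alpha]$,
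\[
M'/M=-\zeta\big(\log\omega+O(1)\big).
\]
This interval has length at most $1/K$. If $K_0$ is large, a continuous branch of $\log M$ therefore varies by at most $CK^{-1/2}\log K\le1/2$ on it. It follows that $|M|\asymp1$ there, and that
\[
|M(1/\alpha)-M(1/\vartheta)|\gtrsim|\log M(1/\alpha)-\log M(1/\vartheta)|\gtrsim|\zeta|\,(\vartheta-\alpha)\log K .
\]
Inserting this into \eqref{test} completes the proof. \qed

\subsection{Proof of Theorem \ref{lower}(2)}

Fix a smooth $w:[0,\infty)\to[1,44]$ with $w=1$ on $[0,10]$ and $w=44$ on $[11,\infty)$. Put
\[
V(x):=|x|^2/d,\qquad b(x):=-x,\qquad \sigma(x):=\sqrt{w(V(x))}\,\I .
\]
Since $|\nabla V|=2\sqrt{V/d}$ and $\|\I\|_\HS=\sqrt d$, Assumption \ref{hyp} and $(DC')$ hold with absolute constants.

\textbf{The Brownian case.} The diffusion is reversible, with invariant density proportional to $w(V)^{-1}\exp(-d\int_0^V\dif p/w(p))$. Under $\mu_2$ the density of $V$ is thus proportional to
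\[
\frac{\e^{-d\,U(v)}}{v\,w(v)},\qquad U(v):=\int_0^v\frac{\dif p}{w(p)}-\frac12\log v .
\]
On $(0,10]$ the function $U$ has its only minimum at $1/2$, and $U(1/2)<1$. On $[10,\infty)$ we have $U(v)\ge10+(v-11)^+/44-\frac12\log v>8$. By Laplace's method, $\mu_2(V\le1)\ge3/4$ for all large $d$.

\textbf{The stable case.} Fix a smooth nonincreasing $g$ with $g=1$ on $[0,12]$ and $g=0$ on $[21,\infty)$, and let $f:=g\circ V$. For $y,\bar y\ge0$,
\[
|g(y)-g(\bar y)-g'(\bar y)(y-\bar y)|\lesssim(y-\bar y)^2/(1+\bar y)^2 .
\]
Write $w=w(V(x))$. The random variable $V(x+\sqrt{wr}\,G)$ has mean $\bar y=V+wr$ and variance $(4wrV+2w^2r^2)/d\le4wr\bar y/d$. Hence $|J_rf-g(V+wr)|\lesssim(r\wedge1)/d$. The generator $\cA^\alpha$ of \eqref{sde} therefore satisfies
\[
\cA^\alpha f\le-2Vg'(V)+\int_0^\infty\big[g(V+wr)-g(V)\big]\nu_\alpha(\dif r)+\frac Cd .
\]
The integrand is nonpositive. Fix $\delta\in(0,1)$ and keep only the ranges $r\le\delta$ and $r\ge21$.

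By Taylor's formula and \eqref{mom}, the first range contributes at most $\frac\alpha2\kappa_\alpha\delta^\eps wg'(V)+C\eps\delta$. Where $g'(V)\ne0$ we have $w=44$ and $2V\le42$. Moreover $\frac\alpha2\kappa_\alpha\delta^\eps\to1$ as $\alpha\uparrow2$. So the sum of the two terms containing $g'$ is nonpositive once $\eps$ is small, depending only on $\delta$. If $V\le11$, the second range contributes $-\nu_\alpha([21,\infty))\le-c\eps$. Altogether
\[
\cA^\alpha f\le-c\eps\mathbf 1_{\{V\le11\}}+C\eps\delta+C/d .
\]
Since $f\in C_c^\infty(\R^d)$, we have $\mu_\alpha(\cA^\alpha f)=0$. Thus $\mu_\alpha(V\le11)\lesssim\delta+(\eps d)^{-1}$. This probability is at most $1/4$ if we first choose $\delta$ small, and then require $\eps$ to be small and $\eps d$ to be large.

Finally, test the two measures against $x\mapsto(|x|-\sqrt d)^+\wedge(\sqrt{11}-1)\sqrt d$. This gives
$\cW_1(\mu_\alpha,\mu_2)\ge(\sqrt{11}-1)\sqrt d\,(\frac34-\frac14)\ge\sqrt d$. \qed

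\appendix
\section{Proof of Lemma \ref{contr}}\label{app}

We use the splitting $a=\sigma_0^2\I+\tilde\sigma^2$ from \cite{PW,Wang}, reflection of subordinated Brownian motions as in \cite{BSW}, and concave distance functions as in \cite{Eberle,LW,LuoW}. Contraction for multiplicative L\'evy noise was proved in \cite{LW}. The point here is that the constants are uniform in $d$ and $\vartheta$.

Under $(DC')$ and $(B)$ we choose $\sigma_0^2=(2c_2)^{-1}$. In both cases of the lemma, $\tilde\sigma\ge(2c_2)^{-1/2}\I$. Symmetric matrices $A_1,A_2\ge p\I$ satisfy $\langle A_1^2-A_2^2,A_1-A_2\rangle\ge2p\|A_1-A_2\|_\HS^2$. Therefore
\begin{equation}\label{root}
\|\tilde\sigma(x)-\tilde\sigma(y)\|_\HS\lesssim\|a(x)-a(y)\|_\HS\lesssim\|\sigma(x)-\sigma(y)\|_\HS .
\end{equation}

\subsection{Contraction for $\vartheta<2$}

Write $\nu=\nu_\vartheta$ and $\eps=1-\vartheta/2\in(0,1/2)$. We keep only the jumps of the subordinator larger than $\eta>0$, and let $\eta\downarrow0$ at the end.

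\textbf{The coupling.} The two processes use the same subordinator and follow the drift between jumps. Suppose a jump of size $r$ occurs when they are at $x$ and $y$, and let $z=|x-y|$. First add $\sqrt r\,\tilde\sigma(x)G$ and $\sqrt r\,\tilde\sigma(y)G$, with the same $G$. From the two new points, run Brownian motions with covariance $\sigma_0^2\I$ for a time $r$, coupled by reflection until they meet and equal afterwards. Each marginal jump has the correct Gaussian law.

Let $\psi$ be a concave, increasing, Lipschitz function on $[0,\infty)$ with $\psi(0)=0$, extended to $\R$ as an odd function. Let $W_r\sim N(0,4\sigma_0^2r)$. By the reflection principle, the second stage of the jump turns a distance $p$ into one whose $\psi$-moment is
\[
\psi_r(p):=\E\psi(p+W_r).
\]
The function $\psi_r$ is increasing and concave on $[0,\infty)$, because $\psi_r'$ is a convolution of two nonnegative, symmetric, unimodal functions. By \eqref{root}, $(A2)$ and $(B)$, the root mean square of the distance after the first stage is at most
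\[
\sqrt{z^2+Cr(z\wedge1)^2}\le z+\Delta,\qquad \Delta=\Delta(z,r):=K(z\wedge1)(r\wedge\sqrt r),
\]
for some $K=K(\bm\theta)$. By $(A2)$ and $(DC')$ we may enlarge $K$ so that, between jumps, the distance has derivative at most $-c_0z+K(z\wedge1)$. By Jensen's inequality, the generator of the coupling applied to $\psi(|x-y|)$ is then at most
\[
\cG_\eta\psi(z):=\big(-c_0z+K(z\wedge1)\big)\psi'(z)+\int_\eta^\infty\big[\psi_r(z+\Delta)-\psi(z)\big]\nu(\dif r).
\]
The operator $\cG_\eta$ is linear. For the identity function, \eqref{mom} gives
\begin{equation}\label{id}
\cG_\eta\,\mathrm{id}(z)\le-c_0z+\frac{C(z\wedge1)}{\vartheta-1}.
\end{equation}

\textbf{A concave function.} For constants $A,R\ge1$ to be chosen, define $\chi$ by
\[
\chi(0)=0,\qquad \chi'(z):=\e^{-A\sqrt z}+\e^{-A\sqrt R}(1+z)^{-1/2}.
\]
Until $A$ and $R$ are fixed, implicit constants do not depend on them. The function $\sqrt{1+z}\,\chi'(z)$ is nonincreasing, with values in $[\e^{-A\sqrt R},2]$. Hence
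\[
\chi(z+\Delta)-\chi(z)\le\chi'(z)\min\big\{\Delta,\,2\sqrt{(1+z)\Delta}\big\}.
\]
Use the first bound for $r\le1$ and the second for $r>1$. Since $(1+z)(z\wedge1)\le2z$, \eqref{mom} shows that there is $K_1=K_1(\bm\theta)$ with
\begin{equation}\label{chi}
\cG_\eta\chi(z)\le(-c_0z+K_1\sqrt z)\chi'(z)-Q_\eta(z),\qquad
Q_\eta(z):=\int_\eta^\infty(\chi-\chi_r)(z+\Delta)\,\nu(\dif r).
\end{equation}
Fix $R\ge1$ such that $K_1\sqrt z\le c_0z/2$ for $z\ge R$.

We now bound $Q_\eta$ from below. For $p>0$,
\[
\chi(p)-\chi_r(p)=\tfrac12\E\big[2\chi(p)-\chi(p+W_r)-\chi(p-W_r)\big].
\]
The expression in brackets is nonnegative, since $\chi$ is odd and is concave on $[0,\infty)$. In particular $Q_\eta\ge0$. When $|W_r|\le p$, the expression is at least $W_r^2|\chi''(p)|/2$, since $|\chi''|$ is decreasing. Thus $\chi(p)-\chi_r(p)\gtrsim r|\chi''(p)|$ for $r\le p^2$.

Let $0<z\le R$, let $r\le r_*:=z^2\wedge A^{-1}$, and put $p=z+\Delta$. Then $z\le p\le(1+K)z$ and $\sqrt p-\sqrt z\le K/(2A)$. Also $\chi'(z)\le2\e^{-A\sqrt z}$. Hence $|\chi''(p)|\gtrsim Az^{-1/2}\chi'(z)$. If $\eta^\eps\le r_*^\eps/2$, then by \eqref{mom}
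\[
\int_\eta^{r_*}r\,\nu(\dif r)\gtrsim r_*^\eps\ge r_*^{1/2}\ge\frac z{R\sqrt A},
\qquad\text{and so}\qquad Q_\eta(z)\gtrsim\frac{\sqrt A}R\sqrt z\,\chi'(z).
\]
Fix $A=A(\bm\theta)$ so large that this implies $Q_\eta(z)\ge K_1\sqrt z\,\chi'(z)$. For small $\eta$, the condition $\eta^\eps\le r_*^\eps/2$ fails only when $z<z_\eta:=2^{1/(2\eps)}\sqrt\eta$. So \eqref{chi} gives, for all $z\ge0$,
\begin{equation}\label{chi2}
\cG_\eta\chi(z)\le-\tfrac12c_0z\chi'(z)+2K_1\sqrt{z_\eta}.
\end{equation}

\textbf{Conclusion.} With $A$ and $R$ fixed, we have $\chi(z)\asymp z\chi'(z)\asymp z\wedge\sqrt z$. Let
\[
\psi(z):=z+\frac{K_2}{\vartheta-1}\chi(z),
\]
with $K_2=K_2(\bm\theta)$ large. By \eqref{id} and \eqref{chi2}, $\cG_\eta\psi\le-\lambda\psi+o(1)$ uniformly in $z$ as $\eta\downarrow0$, with $\lambda=\lambda(\bm\theta)>0$. The coupled process has a bounded jump rate and finite first moments. By Dynkin's formula, its distance $Z_t$ satisfies
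\[
\E Z_t\le\E\psi(Z_t)\le\e^{-\lambda t}\psi(z)+o(1).
\]
As $\eta\downarrow0$, the marginal laws converge weakly to $\sL_t^{\vartheta,x}$ and $\sL_t^{\vartheta,y}$. Testing against bounded Lipschitz functions proves the lemma for $\vartheta<2$.

\subsection{Contraction for $\vartheta=2$}

By \eqref{root}, conditions $(DC')$ and $(B)$ imply $(DC)$, so we assume $(DC)$. Write the noise as $\tilde\sigma\,\dif\tilde B+\sigma_0\,\dif B$ with independent Brownian motions $\tilde B$ and $B$. Couple $\tilde B$ synchronously and $B$ by reflection until the two processes meet, and let them agree afterwards, as in \cite{Wang} and \cite[Appendix A]{JZ}.

Before the meeting time, the distance $Z$ is a continuous semimartingale whose quadratic variation grows at rate at least $4\sigma_0^2$. By It\^o's formula, its drift is the left side of $(DC)$ divided by $2Z$. By $(DC)$, $(A2)$ and \eqref{root}, this drift is at most
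\[
\min\big\{CZ,\ -c_0Z/2+c_1/(2Z)\big\}\le-c_0Z/2+K
\]
for some $K=K(\bm\theta)$. Put $R=4K/c_0$ and $A=K/\sigma_0^2$, and define $\psi$ by $\psi(0)=0$ and $\psi'(z)=\e^{-Az}+\e^{-AR}$. Then $\psi$ is concave, $\psi(z)\asymp z$ and $\psi'\asymp1$. For $z\le R$ we have $2\sigma_0^2\psi''\le-K\psi'$, and for $z\ge R$ we have $K\le c_0z/4$. So for all $z>0$,
\[
(-c_0z/2+K)\psi'(z)+2\sigma_0^2\psi''(z)\le-\tfrac14c_0z\psi'(z)\le-\lambda\psi(z).
\]
It\^o's formula, localisation and Fatou's lemma give $\E\psi(Z_t)\le\e^{-\lambda t}\psi(Z_0)$. This completes the proof of Lemma \ref{contr}. \qed

\end{document}
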